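# Complete Entropy Extraction from Interacting Lattice Gases by a Slow Change of the Trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** The universal cooling scheme of Ho and Zhou moves entropy from a dimple into an expanding cloud. It assumes continual thermalization, and it leaves a finite entropy per particle at any finite expansion. We remove both limitations for interacting lattice fermions, bosons and mixtures, using as reservoir an array of isolated wells at the chemical potential. We prove from the Schrödinger equation that almost every sufficiently slow deformation of the trap leaves the dimple in its exact ground state, with the largest probability that unitarity allows. A number of wells proportional to the atom number makes the failure probability exponentially small. For fermions, we also obtain a sharp condition for cooling in a size-independent time, which survives weak heating. For illustration, 1.5 wells per atom suffice to keep 85% of a gas with initial entropy $0.45k_B$ per particle. We do not obtain a practical bound on the ramp time.

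---

Many of the states sought in cold atom simulators exist only at entropies that evaporation does not reach. One remedy is to reshape the trap so that the entropy collects in a part of the cloud that can be given up. This is easiest when the core is a band insulator [2], which has been the route to very cold Hubbard gases [3]. Ho and Zhou [1] proposed a version that needs no gap: the gas of interest sits in a dimple, and the surrounding trap is opened while the chemical potential stays near the rim. For a BCS superfluid they found $5\times10^{-4}k_B$ per particle. Other proposals use energy filters, bilayers or rescaled Hamiltonians [4], and a recent reservoir experiment has cooled the doped Hubbard model to about a tenth of the hopping energy [5].

The scheme of Ref. [1] leaves three problems open. The first is that the temperature falls only as the $-2/3$ power of the reservoir volume. Its example needs a 0.1 Hz trap and keeps 15% of the atoms. The second is that equilibrium is assumed throughout, although collisions become rare as the gas cools. The third is that its ability to overcome heating is argued but not derived. A rigorous and much faster protocol with a finite reservoir has recently been found [6], but it is proved for weakly interacting gapped fermions and requires a drive that creates particle pairs.

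Here we treat these problems for lattice gases of any interaction strength, with no assumption of a bulk gap or of thermalization. As in Ref. [1], the question is how much cooling a slow change of the trap can deliver. We show that it delivers all that any unitary process can. We set $k_B=\hbar=1$.

**A. Complete entropy extraction:** Consider $\kappa$ species, each bosonic or fermionic, on a finite connected lattice of $L\ge3$ sites:

$$H=\sum_{e}J_e\,(c^\dagger_{y\sigma}c_{x\sigma}+{\rm h.c.})+\sum_{x\sigma}v_{x\sigma}n_{x\sigma}+W,\qquad W=\frac12\sum_{x\sigma\nu}U_{\sigma\nu}\,n_{x\sigma}(n_{x\nu}-\delta_{\sigma\nu}).\tag{1}$$

An *orbital* is a pair $(x,\sigma)$. A *bond* $e$ joins two orbitals of one species on neighboring sites, and $J_e$ is real and nonzero. The atom numbers $N_\sigma\geq 1$ are fixed. For fermions, $N_\sigma<L$ and $U_{\sigma\sigma}=0$.

We call the gas *interacting* if $U_{\sigma\nu}\ne0$ for all $\sigma\neq\nu$, the bosonic block of $U$ is positive definite, and the gas is not a single species of fermions. This includes the Fermi-Hubbard model with either sign of $U$, its SU($\kappa$) versions, the repulsive Bose-Hubbard model and Bose-Fermi mixtures. Only the potential $v$ is varied in time.

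The final trap has three parts.

1. The dimple $\mathcal A$ carries the potential of interest. We choose $\mu_\sigma$ so that $K=H_{\mathcal A}-\sum_\sigma\mu_\sigma N_{\mathcal A\sigma}$ has a unique ground state $\Omega$, with eigenvalue $K_0$. This state is the target.
2. Outside $\mathcal A$, $M_\sigma$ orbitals of species $\sigma$ are *wells*, with $v=\mu_\sigma$. The wells lie on distinct sites and are adjacent neither to each other nor to $\mathcal A$.
3. All other orbitals outside $\mathcal A$ are *closed*, with $v=\mu_\sigma+\Lambda$ and $\Lambda$ large.

Let $k_\sigma$ be the excess of $N_\sigma$ over the atom number of $\Omega$, with $0\le k_\sigma\le M_\sigma$. Let $\Pi$ project on the states in which $\mathcal A$ is in $\Omega$ and the excess atoms singly occupy wells. Its rank is

$$G=\prod_\sigma\binom{M_\sigma}{k_\sigma}.\tag{2}$$

The wells can thus hold an entropy $\ln G$ at zero temperature, whereas the entropy of a freely moving reservoir gas vanishes there. The large entropy capacity of flat bands is well known [5,7]. What must be shown is that the dynamics actually puts the entropy into the wells.

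This follows if the many-body levels never cross, since a slow ramp then preserves the order of their populations [8]. The noncrossing rule of von Neumann and Wigner [9] does not settle the matter. It concerns generic matrices, while a trap supplies only $\kappa L$ parameters in an exponentially large Hilbert space. The rule fails for ideal gases and for the uniform Hubbard ring [10], and the results known from lattice density functional theory concern ground states [11]. We need it for all levels.

An *offset* will mean a static change of the site energies and hoppings. For a gas of fermions, the hoppings are only rescaled by a common factor. If bosons are present, they are shifted independently.

**Lemma.** *Take an interacting gas and any smooth path of potentials. For almost every offset, the spectrum of $H$ is nondegenerate along the whole path.*

The proof is in the Appendix. The offset can be arbitrarily weak and need not be known.

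**Theorem 1.** *Let an interacting gas start in any trap, in a Gibbs state of temperature $T$ with eigenvalues $p_1\ge p_2\ge\cdots$. Put $\delta=\sum_{j>G}p_j$. Given $\epsilon>0$, take $\Lambda$ large enough and any smooth path to the final trap. For almost every sufficiently small offset and every sufficiently slow ramp along this path,*

$$\langle\Pi\rangle_{\rm final}\ \ge\ 1-\delta-\epsilon .\tag{3}$$

*No unitary evolution gives more than $1-\delta$. If $S(\theta)$ is the entropy in the initial trap at temperature $\theta$, then for every $T'>T$*

$$\delta\le\exp\Big\{-\frac1T\int_T^{T'}\big[\ln G-S(\theta)\big]\,d\theta\Big\}.\tag{4}$$

*Proof.* As $\Lambda\to\infty$, the low-lying final levels converge to those with the closed orbitals deleted. There $H-\sum\mu_\sigma N_\sigma$ equals $K$ plus a positive energy for each multiply occupied well, so its ground space is the range of $\Pi$. For large $\Lambda$ and small offset, the projector on the lowest $G$ final levels is therefore close to $\Pi$ in norm. The initial Gibbs state is continuous in the offset.

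For a smooth Hermitian matrix family with nondegenerate spectrum, the adiabatic theorem [12] carries the $j$th initial eigenprojector to the $j$th final one, with error $O(1/t_r)$ for ramp time $t_r$. With the Lemma, this gives Eq. (3). Optimality is Ky Fan's inequality [13], ${\rm Tr}\,\rho Q\le\sum_{j\le G}p_j$ for every projector $Q$ of rank $G$.

For Eq. (4), put $\alpha=T/T'$ and $Z_\alpha=\sum_jp_j^\alpha$. Since $Gp_G^\alpha\le Z_\alpha$,

$$\delta\le p_G^{1-\alpha}Z_\alpha\le G^{-(1-\alpha)/\alpha}Z_\alpha^{1/\alpha}.$$

In terms of the free energy $F$, we have $\ln Z_\alpha^{1/\alpha}=[F(T)-F(T')]/T=T^{-1}\int_T^{T'}S\,d\theta$. ∎

The same argument gives a form that needs no thermal state. If $P$ projects on all initial levels below some energy and has rank at most $G$, the evolution operator $\mathcal U$ obeys

$$\mathcal U^\dagger\Pi\,\mathcal U\ \ge\ P-\epsilon .\tag{5}$$

For fermions, $\Pi$ includes every way of placing the excess atoms in the wells. No method that uses these reservoir orbitals can then do better than Eq. (3). The upper bound itself is familiar from algorithmic and dynamic cooling, where a specially designed unitary attains it [14]. Theorem 1 says that no design is needed. The shape of the ramp is arbitrary, and the ramp uses no knowledge of the many-body eigenstates.

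**B. Illustration of the scheme:** We take a lattice version of the attractive two-component Fermi gas of Ref. [1], with the same $N=10^6$ and $S/N=0.45$. In this degenerate regime $S(\theta)\approx S\theta/T$. Choosing $T'/T=\ln G/S$ in Eq. (4) gives

$$\delta\lesssim\exp\Big[-\frac{(\ln G-S)^2}{2S}\Big]\qquad(\ln G>S).\tag{6}$$

Let $k=0.15N$ atoms leave the dimple for $M$ wells, shared equally between the two spins. Then $\ln G\simeq Mh(k/M)$, where $h(f)=-f\ln f-(1-f)\ln(1-f)$. This exceeds $S$ once $M>1.2N$. For $M=1.5N$ we get $\ln G=0.488N$, and the exponent in Eq. (6) is about $1.6\times10^3$. The linear form of $S(\theta)$ is needed only up to $1.09\,T$.

| | Ref. [1] | Present scheme |
|---|---|---|
| Reservoir | trap opened from 23.7 Hz to (0.1, 0.1, 1) Hz | $1.5N$ wells, one tenth filled |
| Atoms kept | 15% | 85% |
| Final dimple | entropy about 200, or $1.4\times10^{-3}$ per atom ($5\times10^{-4}$ in the superfluid part) | exact ground state, with $\delta\lesssim e^{-1500}$ |
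| Basis | BCS theory, local density approximation, equilibrium | Schrödinger equation |

Both columns refer to arbitrarily slow ramps, and the right one also to high barriers. The tiny value of $\delta$ means that the reservoir has ceased to limit the cooling. Only the error $\epsilon$ remains. The fraction kept can be brought as close to one as desired, at the cost of $M/k\approx e^{S/k-1}$.

The gain also survives under the assumption made in Ref. [1], that the gas ends in a Gibbs state with its initial entropy $S<\ln G$. Consider fermions with coordination number at most $z$, $|J_e|\le J$ and $|U_{\sigma\nu}|\le U$. Take $\Lambda\ge2\max(zJ,\kappa U)$ and put $\eta=\Lambda/2z$.

Every bond not inside $\mathcal A$ has a closed end $b$. If its other end $i$ is not closed, completing a square bounds its hopping term below by $-\eta n_b-J^2n_i/\eta$. If both ends are closed, the bound is $-\eta(n_b+n_i)$. The interactions outside $\mathcal A$ are at least $-\kappa U\sum_bn_b$. Adding these to the barrier energy $\Lambda\sum_b n_b$ gives

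$$H-\sum_\sigma\mu_\sigma N_\sigma\ \ge\ K-2z^2J^2N/\Lambda .$$

The trial state $\Pi/G$ has entropy $\ln G$, and in it the left side has expectation $K_0$. The Gibbs state at the final temperature $T_f$ has no larger free energy, so

$$\langle K\rangle-K_0+T_f\,(\ln G-S)\ \le\ 2z^2J^2N/\Lambda .\tag{7}$$

Raising the barriers therefore sends both $T_f$ and the excess energy per atom to zero at *fixed volume*, uniformly in $N$ when $\ln G-S\propto N$.

**C. Finite time and heating:** Theorem 1 follows exponentially many levels, and one must expect its ramp time to grow exponentially with $N$. If only the entropy per site has to be small, the dependence on $N$ can be removed.

Let $\mathcal A$ be a large $d$-dimensional box carrying a uniform Hubbard model of interacting fermions. Attach to it a periodic pattern of further sites, with $r_\sigma$ wells of species $\sigma$ per site of $\mathcal A$. For a planar gas, these can lie in nearby planes of a cubic lattice. A *cell* is a cube of $\mathcal A$ of side $\ell$ together with its attached sites. We take the cells to be connected.

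Initially $\mathcal A$ is in a grand canonical Gibbs state with entropy $s$ and densities $\bar n_\sigma$ per site, and all other sites are empty. The target has chemical potentials $\mu_\sigma$ and ground state densities $\bar n^0_\sigma$, with $0<\bar n_\sigma-\bar n_\sigma^0<r_\sigma$. We assume that neither state is at a first-order transition, meaning that the pressure is differentiable at both points. The capacity of the wells per site is

$$c=\sum_\sigma r_\sigma\,h\big((\bar n_\sigma-\bar n^0_\sigma)/r_\sigma\big).\tag{8}$$

Heating is described by arbitrary on-site Lindblad terms of norm at most $\Gamma$, which act trivially on even observables of other sites. Atom loss and dephasing by light scattering are examples.

**Theorem 2.** *(i) Suppose $c>s$ and $\epsilon>0$. There are a ramp of the potential with an arbitrarily small offset, a duration $t_r$ and a rate $\Gamma_0>0$, all independent of the system size, with the following property. For every $\Gamma\le\Gamma_0$ and every large box, the final entropy of $\mathcal A$, the excess $\langle K\rangle-K_0$ and the errors in the atom numbers are all below $\epsilon$ per site.*

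*(ii) Suppose $c<s$. Any unitary process that leaves the densities $\bar n^0_\sigma$ in $\mathcal A$, and the other atoms in the wells, leaves an entropy of at least $s-c$ per site in $\mathcal A$ in the thermodynamic limit.*

The ramp in (i) is that of Section A, run in all cells at once. Neighboring cells are shifted in energy so that they do not exchange atoms. The proof is in the Appendix. It covers every doping away from first-order transitions, and every nonzero interaction strength.

Interactions are essential to both theorems. In an ideal Fermi gas, a changing potential conserves the eigenvalues of the one-body density matrix [15]. The probability of filling $n$ given orbitals can then never exceed the $n$th largest initial occupation, however large the reservoir.

Our results also have limits. They are proved on lattices, with no continuum limit taken, and they use species-dependent potentials. The proofs give no estimate of $t_r$ or $\Gamma_0$ as functions of $\epsilon$, and $t_r$ may be far beyond experimental times. They determine what slow trap shaping can achieve. How quickly a particular gas approaches that limit remains open.

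**Appendix:**

***1. Proof of the Lemma.*** Let $m=\kappa L$, and let $q$ be the number of hopping parameters. In *case I* all $J_e$ are independent. In *case II*, for fermions, they are fixed nonzero multiples of one parameter, so $q=1$. Regard $(v,J,E)$ as complex variables, and let $Y$ be the algebraic set on which $H-E$ has a kernel of dimension at least two. We shall prove

$$\dim Y\le m+q-2.\tag{9}$$

The real points of $Y$ then form finitely many manifolds of at most this dimension. The offsets that cause a degeneracy somewhere on the path are a smooth image of these manifolds times an interval. They have measure zero in $\mathbb R^{m+q}$, which is the Lemma.

We use two standard facts [16]. Suppose all components of an algebraic set have dimension at least $k$.

- All components of its intersection with a hyperplane have dimension at least $k-1$.
- If near one of its points it lies in a complex manifold of dimension $k$, it fills that manifold near the point.

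The main tool is analytic continuation of energy levels, which has also been used recently for one-particle lattice operators [17].

At $J=0$ the eigenstates are occupation configurations $n$, with energies $E_n=v\cdot n+W(n)$. The part of $Y$ with $J=0$ is the union of the $(m-1)$-dimensional planes

$$R_{nn'}=\{J=0,\ E=E_n=E_{n'}\}.$$

At a generic point of $R_{nn'}$ no third configuration has energy $E$. Otherwise three configurations would lie on a line, with $W$ affine on them. But a line along which a fermion occupation changes contains only two configurations, and on any other line $W$ is strictly convex.

Suppose that $Y$ has an irreducible component $X$ with $\dim X\ge m+q-1$. Call a pair $\{n,n'\}$ *crossing* if $R_{nn'}\subset X$, and write $a=n-n'$. We identify a bond $e$ with the vector that moves one atom along it, from $x$ to $y$.

*Step 1: A crossing pair exists.* Let $\hat X$ be the closure of $\{(\lambda v,\lambda J,\lambda E,\lambda):(v,J,E)\in X,\ \lambda\neq0\}$. It is irreducible, has dimension at least $m+q$, and contains the origin. On it, $H-E$ with $W$ replaced by $\lambda W$ has a kernel of dimension at least two.

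Its intersection with $J=0$ is thus nonempty and has dimension at least $m$. This intersection lies in the union of the $m$-dimensional spaces $\{J=0,\ E=v\cdot n+\lambda W(n)=v\cdot n'+\lambda W(n')\}$, so it contains one of them. Setting $\lambda=1$ gives $R_{nn'}\subset X$.

*Step 2: Two kinds of pair are not crossing.* Near a generic point of $R_{nn'}$, eliminate all other configurations from $H-E$ by a Schur complement. This leaves an analytic $2\times2$ matrix, which vanishes on $Y$. Its diagonal entries are $E_n-E+O(J^2)$ and $E_{n'}-E+O(J^2)$. They vanish on a manifold of dimension $m+q-1$, parametrized by $R_{nn'}$ and $J$.

For a crossing pair, $X$ fills this manifold, so the off-diagonal entries must vanish on it as well. Their lowest order in $J$ is the usual perturbative sum over the shortest hop sequences between $n$ and $n'$. This sum is nonzero in two situations.

(a) *The vector $a$ is a multiple of a bond.* There is only one shortest sequence.

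(b) *We have $n'=n+e+f$, where $e$ and $f$ are bonds of different species $\sigma,\nu$ on the same two sites.* There are two sequences with equal numerators, so the sum is proportional to

$$\frac1{E-E_{n+e}}+\frac1{E-E_{n+f}}=\frac{\pm2U_{\sigma\nu}}{(E-E_{n+e})(E-E_{n+f})}\ne0 .$$

*Step 3: Moves that preserve crossing.* Call a bond $e$ of species $\sigma$ *admissible* if it is not parallel to $a$. In case II, require also that the span of $a$ and $e$ contain no bond other than $\pm e$. Put

$$\chi=\sum_\nu U_{\sigma\nu}(a_{x\nu}-a_{y\nu}).$$

We claim that for admissible $e$, each of the following turns a crossing pair into a crossing pair.

- *Swap:* exchange the occupations of the two orbitals of $e$, in both $n$ and $n'$.
- *Hop:* replace $n$ by the configuration $n+e$, provided $\chi\notin\{0,2U_{\sigma\sigma}\}$. For bosons, $\chi=0$ is also allowed if $n'_{x\sigma}=0$.

To interpret the proviso, let $w(n)=W(n+e)-W(n)$. Then $w(n')-w(n)=\chi$ and $w(n'-e)-w(n)=\chi-2U_{\sigma\sigma}$. So the proviso ensures that when $n$ is resonant with $n+e$, the configuration $n'$ is resonant with neither $n'+e$ nor $n'-e$.

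Consider case I first. Let $X_e$ be the part of $X$ on which all hoppings except $J_e$ vanish. Its components have dimension at least $m$, and it contains $R_{nn'}$. On it $H$ splits into tridiagonal blocks, one for each line of configurations in the direction $e$. The blocks of $n$ and $n'$ are different.

Write $\Delta=e\cdot v$. Near a generic point of $R_{nn'}$, the set $X_e$ lies in

$$E=v\cdot n+g(\Delta,J_e)=v\cdot n'+g'(\Delta,J_e).\tag{10}$$

Here $g$ and $g'$ are the eigenvalue branches of the two blocks that reduce to $W(n)$ and $W(n')$ at $J_e=0$. Since $a$ and $e$ are independent, Eq. (10) defines an $m$-dimensional manifold, parametrized by $\Delta$, $J_e$ and $m-2$ other components of $v$. Hence $X_e$ fills it.

The polynomials that define $X_e$ therefore vanish on every analytic continuation of Eq. (10) in $(\Delta,J_e)$. Suppose a continuation returns to $J_e=0$ on the branches of $\tilde n$ and $\tilde n'$. Then $X_e$ contains an open part of $R_{\tilde n\tilde n'}$, and so all of it. We use two such paths. Each begins by moving $\Delta$ through the complex plane at $J_e=0$, avoiding the finitely many degeneracies within the two blocks.

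For the swap, go to a large negative $\Delta$. Raise $J_e$ to a real nonzero value, sweep $\Delta$ along the real axis to a large positive value, and lower $J_e$ to zero. A real symmetric tridiagonal matrix with nonzero off-diagonal entries has no degeneracy, so the order of the levels in each block is kept. The energy order of the configurations on each line is reversed. This is the swap.

For the hop, put $\Delta=-w(n)+\eta$ and $J_e=\eta\zeta$, with $\eta$ small and $\zeta$ bounded. In units of $\eta$, the shifts of the levels of $n$ and $n+e$ tend to $\frac12(1\pm\sqrt{1+4t^2\zeta^2})$, where $t\neq0$ is their hopping matrix element. A loop from $\zeta=0$ around $i/2t$ exchanges them. At $\eta=0$, the configuration $n'$ is degenerate in its block with at most one other, $n'+je$, and the proviso gives $|j|\ge2$. Their rescaled shifts tend to $0$ and $j$, independently of $\zeta$. Thus $g'$ returns to itself, and we obtain the hop.

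In case II the other bonds cannot be switched off, so we detune them. Let $\mathcal P$ be the set of configurations in $n+{\rm span}(a,e)$. Choose $v^\circ$ orthogonal to $a$ and $e$, and otherwise generic, so that $v^\circ\cdot\tilde n$ equals $E^\circ=v^\circ\cdot n$ only for $\tilde n\in\mathcal P$. Let $\mathcal X$ be the closure of

$$\{(v,J,E,\xi):\ \xi\ne0,\ (v+v^\circ/\xi,\ J,\ E+E^\circ/\xi)\in X\}.$$

It is irreducible, of dimension at least $m+1$. Now define $X_e$ as its slice $\xi=0$, whose components have dimension at least $m$. The translation by $(v^\circ,0,E^\circ)/\xi$ preserves $R_{\tilde n\tilde n'}$ whenever $\tilde n,\tilde n'\in\mathcal P$. In particular, $R_{nn'}\subset X_e$.

Configurations outside $\mathcal P$ are detuned by order $1/\xi$, and eliminating them changes the rest of $H-E$ by $O(\xi)$. On $X_e$, the restriction of $H-E$ to $\mathcal P$ thus has a kernel of dimension at least two. By admissibility, this restriction contains hopping along $e$ only. The argument of case I applies and gives $R_{\tilde n\tilde n'}\subset X_e$ for the moved pair.

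It remains to return from $X_e$ to $X$. Near a generic point of $R_{\tilde n\tilde n'}\times\{0\}$, the set $\mathcal X\cap\{J=0\}$ has dimension at least $m$. There it lies in the $m$-dimensional plane $R_{\tilde n\tilde n'}\times\mathbb C$, because no other configuration has energy $E$. It therefore contains that plane, and $\xi=1$ gives $R_{\tilde n\tilde n'}\subset X$.

*Step 4: The moves lead to a pair excluded by Step 2.* Write $|a|=\sum_{x\sigma}|a_{x\sigma}|$, which is even. By Step 2(a), every bond is admissible for a crossing pair in case I. In case II, an inadmissible $e$ requires $a\in{\rm span}(e,f)$ for some bond $f$, which forces $|a|\le4$. Since the lattice is connected, swaps generate all permutations of the sites within one species.

Let $\kappa\ge2$, and suppose first that $n$ and $n'$ differ in only one species $\nu$. By Step 2(a), all bonds of any other species $\sigma$ are admissible. Choose neighbors $x,y$ with $a_{x\nu}\ne a_{y\nu}$, ordered so that $\chi<0$. Permute species $\sigma$ so that an atom can move from $x$ to $y$, and hop. Now two species differ.

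Suppose next that at least two species differ and $|a|\ge6$, so that all bonds are admissible. Choose a differing species $\sigma$ such that two species will still differ when its share of $|a|$ is lowered by two. Permute it so that $a_{x\sigma}>0>a_{y\sigma}$ on neighbors $x,y$. Take another differing species $\nu$. Its entries include both signs and $L\ge3$, so permuting it gives $a_{x\nu}-a_{y\nu}$ at least three different values. One of these makes $\chi\notin\{0,2U_{\sigma\sigma}\}$. The hop then lowers $|a|$ by two.

Repeating this leaves two species, each with one entry $+1$ and one entry $-1$. Swaps on bonds with exactly one end on these entries are admissible. They suffice to bring the entries of both species to the same two neighboring sites. This contradicts Step 2(b).

Finally, let $\kappa=1$. The atoms are then bosons, we are in case I, and $\chi=U(a_x-a_y)$. Swaps can make any two sites neighbors. If the largest and smallest entries of $a$ differ by at least three, a hop between them lowers $|a|$. Otherwise all entries are $0$ or $\pm1$. If $|a|\ge4$, take sites $(x,x',y,y')$ with entries $(1,1,-1,-1)$.

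- If $n'_{x'}=0$, hop in $n$ from $x'$ to $x$. This gives $(2,0,-1,-1)$.
- If $n'_{x'}>0$, hop in $n'$ from $x'$ to $y$, for which $\chi=-2U$. Then hop in $n$ from $x$ to $y$, for which $\chi=3U$. This gives $(0,2,-1,-1)$.

In both cases $|a|$ is unchanged and can now be lowered. We arrive at $|a|=2$, and swaps make $a$ a bond. This contradicts Step 2(a), and proves Eq. (9). ∎

***2. Proof of Theorem 2.*** For (ii), the total entropy is conserved. By subadditivity and the concavity of $h$, the wells hold at most $c$ per site of $\mathcal A$. Subadditivity then leaves at least $s-c$ in $\mathcal A$.

For (i), let $b=\ell^d$. Below, $C$ denotes constants independent of $\ell$ and of the system size. Incomplete cells at the boundary are a vanishing fraction and are ignored.

*Target of a cell.* Restrict $K$ to one cube, and add a potential of size at most $1/\ell$ that makes its ground state $\Omega$ unique. Such a potential exists because the discriminant of $K$ is a nonzero polynomial in the site energies. The ground energy per site is concave in $\mu_\sigma$, and its limit is differentiable at the target. Hence the densities of $\Omega$ tend to $\bar n^0_\sigma$ as $\ell\to\infty$.

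*Initial state of a cell.* Let $u$ be the initial energy per site. Let $P$ project on the states of a cell that have all atoms in $\mathcal A$, densities within $\eta$ of $\bar n_\sigma$, and energy at most $(u+\eta)b$. Consider the Gibbs state of an isolated cube. Differentiability of the pressure and the Chernoff bound show that $1-P$ has probability at most $e^{-\gamma b}$ for large $\ell$, with $\gamma=\gamma(\eta)>0$.

Each eigenstate in $P$ has Gibbs weight at least $e^{-(s+C\eta)b}$, so ${\rm rank}\,P\le e^{(s+C\eta)b}$. By Stirling's formula, $b^{-1}\ln G\to c$ in these number sectors as $\ell\to\infty$ and $\eta\to0$. Since $c>s$, we can fix $\eta$ so that ${\rm rank}\,P\le G$ in all of them for large $\ell$.

The true initial state $\rho$ is not the product $\rho_0$ of the cube Gibbs states. However, the relative entropy $D(\rho\Vert\rho_0)$ is at most $2/T$ times the norm of the hopping between cubes, or $Cb/\ell$ per cell. Let $\mathcal N$ count the cells that are outside $P$. The Gibbs variational principle gives

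$$\gamma b\,\langle\mathcal N\rangle_\rho\le D(\rho\Vert\rho_0)+\ln\langle e^{\gamma b\mathcal N}\rangle_{\rho_0}.$$

The last term is at most $\ln2$ per cell. The mean fraction of cells outside $P$ is thus at most $C/\gamma\ell$.

*The ramp.* In each cell, start with all orbitals outside $\mathcal A$ at height $\Lambda$, and ramp to the final trap of Section A. In each number sector, $P$ is the limit as $\Lambda\to\infty$ of a projector on the lowest initial levels. There are finitely many sectors, so one choice of $\Lambda$, offset and $t_r$ gives Eq. (5) in all of them, with any prescribed error $\epsilon'$.

During the ramp, raise adjacent cells by different integer multiples of an energy $\Lambda'$. This does not affect the dynamics within a cell. In the frame rotating with these shifts, each hopping term between cells carries a phase $e^{ij\Lambda't}$ with $j\ne0$.

Let $O(t)$ be the projector $\Pi$ of one cell, evolved backward from $t_r$ with that cell's own Hamiltonian. Then $O(0)\ge P-\epsilon'$. The expectation of $O(t)$ in the true state changes only through heating and through the hopping across the cell boundary.

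Heating changes it by at most $Cb\,\Gamma t_r$. Each boundary term is $e^{ij\Lambda't}$ times the expectation of a local operator. For $\Gamma\le1$, this expectation and its time derivative are bounded independently of $\Lambda'$ and of the system size. Integration by parts bounds the effect of these terms by $C'/\Lambda'$, with $C'$ independent of both. The mean probability that a cube does not end in $\Omega$ is therefore

$$\bar\delta\le\frac{C}{\gamma\ell}+\epsilon'+\frac{C'}{\Lambda'}+Cb\,\Gamma t_r .$$

Choosing $\ell$, $\epsilon'$, $\Lambda'$ and $\Gamma_0$ in this order makes $\bar\delta$ as small as we like.

By subadditivity, the entropy per site of $\mathcal A$ is at most $h(\bar\delta)/b+\bar\delta\,\kappa\ln2$. The bonds between cubes and the added potential contribute $O(1/\ell)$ per site to $K$, so the excess energy per site is at most $C(\bar\delta+1/\ell)$. The densities differ from those of $\Omega$ by at most $\bar\delta$. ∎
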